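\documentclass[11pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newcommand{\FF}{\mathbb F}
\newcommand{\PP}{\mathbb P}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\Zhat}{\widehat\ZZ}
\newcommand{\FFbar}{\overline{\FF}}
\newcommand{\calC}{\mathcal C}
\newcommand{\ang}[1]{\langle #1\rangle}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\PSp}{PSp}
\DeclareMathOperator{\Frob}{Frob}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\mult}{mult}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\begin{document}
\title{A short proof that Zywina's Jacobian has maximal Galois action}
\author{Claude}
\date{Autonomous unpublished manuscript}

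\begin{abstract}
Zywina found a plane quartic over $\QQ$ for which the Galois action on the
torsion of the Jacobian has image $\GSp_6(\Zhat)$. We give a short proof of his
theorem. The nodes modulo $7$ and $11$ supply transvections of the Tate modules,
and these reduce the problem to transitivity on the points of each prime order.
The classification and lifting theorems for subgroups of symplectic groups that
were used before are replaced by elementary identities for transvections and,
modulo $2$, by the equality $63=7\cdot 9$. Serre's conjecture and a computation
with Hecke operators are still used.
\end{abstract}

\maketitle

\section{Introduction}

Let $A/\QQ$ be a principally polarized abelian variety of dimension $g$. The
group $G_\QQ=\Gal(\overline\QQ/\QQ)$ acts on the torsion of $A$ compatibly with
the Weil pairing, which gives a homomorphism
\[
\rho_A\colon G_\QQ\to\GSp_{2g}(\Zhat).
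\]
The first explicit example with $\rho_A$ surjective is due to Zywina \cite{Zyw}.
This note gives a simpler proof of its surjectivity.

\subsection{The example}
Put
\[
f=x^3y-x^2y^2+x^2z^2+xy^3-xyz^2-xz^3-y^4+y^3z-y^2z^2-yz^3.
\]
The equation $f=0$ defines a smooth curve $C\subseteq\PP^2_\QQ$ of genus $3$,
whose Jacobian we call $J$.

\begin{thm}[Zywina]\label{T:main}
The image of $\rho_J$ is $\GSp_6(\Zhat)$.
\end{thm}

\subsection{Overview}
In \S\ref{S:criterion} we show that two things suffice for each prime $\ell$: an
$\ell$-adic transvection that is non-trivial modulo $\ell$, and transitivity of
$G_\QQ$ on $J[\ell]-\{0\}$. For $\ell=2$, transitivity holds because elements of
orders $7$ and $9$ act freely on these $63$ points (\S\ref{S:good}). The
transvections are read off from the N\'eron model in \S\ref{S:bad}. For odd
$\ell$, the parallelogram law reduces transitivity to excluding a stable subspace
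(\S\ref{S:irreducible}) and a permuted triple of planes (\S\ref{S:primitive}).
Both steps use one bound on inertia at $\ell$ (\S\ref{S:ell}).

The main saving is in the group theory. The proof in \cite{Zyw} uses the
classification theorem of Zalesski\u{\i} and Sere\v{z}kin, two lemmas of Hall
\cite{Hall}, the maximal subgroups of $\Sp_6(\FF_2)$, the perfectness of
$\Sp_6(\ZZ)$, and a theorem on lifting from $\FF_\ell$ to $\ZZ_\ell$ that is
delicate for $\ell\le3$ (see \cite{LSTX}). We use none of these. We also need
only three Frobenius polynomials instead of nine, and the primes
$\ell=7,11,41,83$ no longer need separate arguments.

One part is not simplified: two-dimensional constituents are still excluded with
Serre's conjecture and a computation of resultants. We also keep two routine
machine calculations, the singular locus of $f$ and some point counts. The three
outputs are (\ref{E:sing}), (\ref{E:frob}) and (\ref{E:gcd}). We quote them from
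\cite{Zyw} and have not rerun the programs. No other statement of that paper is
assumed, and the rest of the proof can be checked by hand.

\begin{remark}
The plan for odd $\ell$ (transvection, irreducibility, primitivity) is that of
\cite{Hall} and \cite{Zyw}, and the use of Serre's conjecture goes back to
Dieulefait \cite{Die}. The division into cases in \S\ref{S:irreducible} follows
\cite{Zyw} and the independent work of Anni, Lemos and Siksek \cite{ALS}. In
\S\ref{S:primitive}, the argument for $\ell=3$ is from \cite{Zyw} and the one for
$\ell\ge5$ is a shortened form of \cite[\S2]{ALS}. Lifting by powers of
transvections appears in work of Brumer and Kramer \cite[\S2]{BK}.
Proposition~\ref{P:planes} is known, and we contribute only its short proof. A
much longer elementary proof, which also enlarges a space of transvection
directions and covers all finite fields of characteristic at least $5$, is given
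in \cite{ADW}. Identity (\ref{E:lantern}) is the lantern relation on homology,
used as in Harer's proof that mapping class groups are perfect \cite{Har}.
\end{remark}

\begin{remark}
Our argument also closes two gaps in the August 2015 version of \cite{Zyw}. Its
Lemma~3.2 infers surjectivity modulo $2$ from elements of orders $7$ and $15$,
but the subgroup $\mathfrak S_8$ of $\Sp_6(\FF_2)$ has both. Its \S6.2 leaves the
case $\ell=17$ untreated.
\end{remark}

\section{Background and a surjectivity criterion}\label{S:criterion}

\subsection{Transvections}
Let $R$ be $\FF_\ell$ or $\ZZ_\ell$, and give $R^6$ the standard symplectic
pairing $\ang{x,y}=x^t\Omega y$. Write $\mult\colon\GSp_6(R)\to R^\times$ for the
multiplier. Call a vector \emph{unimodular} if it is non-zero modulo $\ell$. For
$v\in R^6$, define
\[
N_v(x)=\ang{x,v}v,\qquad t_v=1+N_v\in\Sp_6(R).
\]
For $c\in R$ and $g\in\GSp_6(R)$ we have $t_v^c=1+cN_v$, $t_{cv}=t_v^{c^2}$ and
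$gt_vg^{-1}=t_{gv}^{1/\mult(g)}$. So if $G$ is a closed subgroup of $\GSp_6(R)$,
the set
\[
D(G)=\{v\in R^6: t_v\in G\}
\]
is stable under scalars and under $G$.

The map $v\mapsto N_v$ is quadratic, and $N_uN_v=0$ when $\ang{u,v}=0$. Hence for
pairwise orthogonal vectors $u,v,w$,
\begin{align}
t_{u+v}\,t_{u-v}&=t_u^2\,t_v^2,\label{E:parallelogram}\\
t_{u+v+w}\,t_u\,t_v\,t_w&=t_{u+v}\,t_{u+w}\,t_{v+w}.\label{E:lantern}
\end{align}
We need two textbook facts \cite[Chapters III and V]{Art}: the $t_v$ generate
$\Sp_6(\FF_\ell)$, and $\PSp_6(\FF_\ell)$ is simple.

\subsection{The criterion}

\begin{prop}\label{P:criterion}
Let $H$ be a closed subgroup of $\GSp_6(\Zhat)$, with image $H_\ell$ in
$\GSp_6(\ZZ_\ell)$. Suppose that for every prime $\ell$, the group $H_\ell$
contains $t_v$ for some unimodular $v$ and is transitive on $\FF_\ell^6-\{0\}$.
Then $H\supseteq\Sp_6(\Zhat)$.
\end{prop}

\begin{proof}
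By transitivity, every non-zero vector of $\FF_\ell^6$ lifts to $D(H_\ell)$. Let
$K$ be the closed subgroup of $H_\ell$ generated by the $t_v$ with
$v\in D(H_\ell)$ unimodular. It maps onto $\Sp_6(\FF_\ell)$. For $n\ge1$, the
kernel of $\Sp_6(\ZZ/\ell^{n+1})\to\Sp_6(\ZZ/\ell^n)$ consists of the matrices
$1+\ell^nB\Omega$ with $B$ symmetric over $\FF_\ell$. The matrices $vv^t$ span
the symmetric matrices, also when $\ell=2$, so this kernel is generated by the
elements $t_v^{\ell^n}=1-\ell^nvv^t\Omega$ of $K$. Thus $K=\Sp_6(\ZZ_\ell)$.

A unimodular vector extends to a symplectic basis, so the $t_v$ with $v$
unimodular are conjugate in $K$. Their common image $t$ in the topological
abelianization satisfies $t^4=t^3$, by (\ref{E:lantern}) for three orthogonal
basis vectors. Hence $\Sp_6(\ZZ_\ell)$ is topologically perfect. It follows that
the closed commutator subgroup $H'\subseteq\prod_\ell\Sp_6(\ZZ_\ell)$ of $H$ maps
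onto each factor. It also follows that $\PSp_6(\FF_\ell)$ is the only finite
simple quotient of $\Sp_6(\ZZ_\ell)$, since the kernel of this quotient is
prosolvable. These simple groups have distinct orders. By Goursat's lemma and
induction, $H'$ maps onto every finite subproduct, and so $H'=\Sp_6(\Zhat)$.
\end{proof}

For odd $\ell$, transitivity will come from the next statement.

\begin{prop}\label{P:planes}
Let $\ell$ be odd, and let $G\subseteq\GSp_6(\FF_\ell)$ be an irreducible subgroup
containing $t_v$ for some $v\ne0$. Then either $G\supseteq\Sp_6(\FF_\ell)$, or
$\FF_\ell^6$ is a direct sum of three planes that $G$ permutes transitively.
\end{prop}

\begin{proof}
Put $D=D(G)$. Applying the powers of $t_u$ to $v$ shows that
\begin{equation}\label{E:line}
u,v\in D,\quad\ang{u,v}\ne0\quad\Longrightarrow\quad v+\FF_\ell u\subseteq D.
\end{equation}
Let $W\ne0$ be maximal among the subspaces contained in $D$. We claim that
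$D\subseteq W\cup W^\perp$. Take $v\in D$ and suppose that $\ang{u,v}\ne0$ for
some $u\in W$. It is enough to show that $x=v+w$ lies in $D$ for every $w\in W$,
for then $W+\FF_\ell v\subseteq D$ and so $v\in W$.

If $\ang{w,v}\ne0$, this is (\ref{E:line}). Otherwise $\ang{w\pm u,v}\ne0$, and
(\ref{E:line}) gives $x\pm u\in D$. If now $\ang{u,x}\ne0$, apply (\ref{E:line})
to $u$ and $x+u$. If $\ang{u,x}=0$, then $t_x^2=t_{x+u}t_{x-u}t_u^{-2}\in G$ by
(\ref{E:parallelogram}), and $x\in D$ because $\ell$ is odd. This proves the claim.

No vector space is a union of two proper subspaces, so each translate
$gW\subseteq D$ with $g\in G$ equals $W$ or lies in $W^\perp$. The distinct
translates are therefore pairwise orthogonal, and they span $\FF_\ell^6$ by
irreducibility. As the pairing is non-degenerate, their sum is direct and each of
them is non-degenerate. Thus $\dim W$ is $6$ or $2$, which gives the two
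alternatives.
\end{proof}

\subsection{Galois representations}
Write $\rho_{J,\ell}$ and $\rho_{J,\ell^\infty}$ for the actions of $G_\QQ$ on
$J[\ell]\cong\FF_\ell^6$ and on the Tate module $T_\ell J\cong\ZZ_\ell^6$. The
character $\mult\circ\rho_J$ is the cyclotomic character. We denote its reduction
modulo $\ell$ by $\chi$, and an inertia group at $p$ by $I_p$.

If $C$ has good reduction at $p\ne\ell$, then $I_p$ acts trivially on $T_\ell J$,
and the characteristic polynomial $P_p\in\ZZ[T]$ of $\Frob_p$ is independent of
$\ell$. It is determined by the numbers $|C(\FF_{p^n})|$ for $n\le3$. We have
$|J(\FF_{p^n})|=\prod_\alpha(1-\alpha^n)$, where $\alpha$ runs over the roots of
$P_p$, and
\[
P_p(T)=T^3Q_p(T+p/T)
\]
for a monic cubic $Q_p\in\ZZ[x]$.

\section{Good primes}\label{S:good}

\subsection{Singularities}
Let $\calC\subseteq\PP^2_\ZZ$ be the scheme $f=0$, and put $S=\{7,11,83\}$.

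\begin{lemma}\label{L:nodes}
The fiber $\calC_{\FF_p}$ is smooth for $p\notin S$. For $p\in S$ it is
geometrically integral and its singularities are nodes. For $p\in\{7,11\}$ it has
exactly one node, and $\calC_{\ZZ_p}$ is regular.
\end{lemma}

\begin{proof}
Put $w=y+64z$. A Gr\"obner basis calculation over $\ZZ$ gives the saturation of
$(f,f_x,f_y,f_z)$ with respect to $(x,y,z)$ as
\begin{equation}\label{E:sing}
(6391,\ x+69y+5805z,\ 83w,\ w^2+11wz+616z^2).
\end{equation}
In \texttt{Magma}, with $f$ in the ring \texttt{R} $=\ZZ[x,y,z]$, the command is
{\small
\begin{verbatim}
    Saturation(ideal<R|[f] cat [Derivative(f,i): i in [1..3]]>);
\end{verbatim}
}
\noindent Since $6391=7\cdot11\cdot83$, the fibers have four singular points in
all. They lie in the chart $z=1$, and the last row below shows that they are nodes.
\[
\begin{array}{c|cccc}
p&7&11&83&83\\ \hline
(x,y)&(-3,-1)&(-3,2)&(1,-24)&(-28,-32)\\
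f_{xy}^2-f_{xx}f_{yy}\bmod p&5&2&3&8
\end{array}
\]
A reducible nodal quartic has at least three nodes by B\'ezout's theorem, so the
fibers are geometrically integral. Regularity holds because $f(-3,-1,1)=28$ is
not divisible by $7^2$ and $f(-3,2,1)=-110$ is not divisible by $11^2$.
\end{proof}

\subsection{Frobenius polynomials}
For $p=2,5,17$, the numbers of points of $C$ over $\FF_p,\FF_{p^2},\FF_{p^3}$ are
$(6,8,9)$, $(10,30,121)$ and $(20,304,5228)$. Equivalently,
\begin{equation}\label{E:frob}
\begin{aligned}
P_2&=T^6+3T^5+6T^4+9T^3+12T^2+12T+8,\\
P_5&=T^6+4T^5+10T^4+17T^3+50T^2+100T+125,\\
P_{17}&=T^6+2T^5+9T^4+120T^3+153T^2+578T+4913.
\end{aligned}
\end{equation}
In particular, $Q_2=x^3+3x^2-3$ and $Q_5=x^3+4x^2-5x-23$.

We use $P_{17}$ only modulo $3$ and $5$. It is \emph{irreducible modulo $3$}.
Indeed, $Q_{17}\equiv x^3-x^2+1$ has no root in $\FF_3$, and for a root
$a\in\FF_{27}$ the discriminant $a^2+1$ of $T^2-aT+17$ has norm $-1$, so it is
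not a square. Also, $P_{17}$ has \emph{no cubic factor modulo $5$}, since
\[
P_{17}\equiv(T^2+T+2)(T^4+T^3+T^2+2T+4)\pmod 5
\]
and neither factor has a root in $\FF_5$.

\subsection{Transitivity modulo $2$}

\begin{lemma}\label{L:two}
The group $G=\rho_{J,2}(G_\QQ)$ is transitive on $J[2]-\{0\}$.
\end{lemma}

\begin{proof}
By (\ref{E:frob}), the element $g=\rho_{J,2}(\Frob_5)$ satisfies $g^6+g^3+1=0$.
So $g^9=1$ and $g^3$ fixes no non-zero vector. Every $G$-orbit in $J[2]-\{0\}$
therefore has size divisible by $9$.

Next, $|J(\FF_2)|=P_2(1)=51$ is odd, while $|J(\FF_{2^7})|$ is even because
$T^3+T^2+1$ divides both $P_2$ and $T^7-1$ modulo $2$. So some point of
$J(\FFbar_2)[2]$ has a Frobenius orbit of size $7$. The reduction map
$J[2]\to J(\FFbar_2)[2]$ is equivariant for a decomposition group at $2$, and it
is onto because the $2$-torsion of an abelian scheme is finite and flat. Hence
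$7$ divides $|G|$.

Take $h\in G\subseteq\Sp_6(\FF_2)$ of order $7$. Its set of eigenvalues contains
a primitive $7$th root of unity and is stable under squaring and inversion, so it
consists of all six such roots. Thus $h$ fixes no non-zero vector, and every orbit
has size divisible by $7\cdot9=|J[2]-\{0\}|$.
\end{proof}

\section{Inertia at bad primes}\label{S:bad}

\begin{prop}\label{P:bad}
Let $p\ne\ell$ be primes. Then $\rho_{J,\ell}(I_p)$ is an $\ell$-group, trivial
if $p\notin S$. If $p\in\{7,11\}$, then $\rho_{J,\ell^\infty}(I_p)$ contains
$t_v$ for some unimodular $v$.
\end{prop}

\begin{proof}
By Lemma~\ref{L:nodes}, $J$ has good reduction outside $S$ and is semistable
everywhere \cite[\S9.4, Theorem~1]{BLR}. So $I_p$ acts unipotently
\cite[IX, 3.5]{SGA7}, which gives the first assertion.

Let $p\in\{7,11\}$. Since $\calC_{\ZZ_p}$ is regular with geometrically integral
fibers, its $\Pic^0$ is the N\'eron model of $J$ \cite[\S9.5, Theorem~1]{BLR}.
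There is one node, so the special fiber $\widetilde J$ of this model is an
extension of an abelian surface by a one-dimensional torus. Reduction gives
isomorphisms \cite[Lemma~2]{ST}
\[
J[\ell^n]^{I_p}\cong\widetilde J(\FFbar_p)[\ell^n]\cong(\ZZ/\ell^n)^5.
\]
Hence $(T_\ell J)^{I_p}$ is a direct summand of rank $5$, so it is $v^\perp$ for
a unimodular $v$. Each $\sigma\in I_p$ preserves the pairing and fixes $v^\perp$
pointwise, so $\sigma-1$ has image in $v^{\perp\perp}=\ZZ_\ell v$. Thus $\sigma$
acts as $t_v^c$ with $c\in\ZZ_\ell$. For some $\sigma$ the exponent $c$ is a
unit, because $J[\ell]^{I_p}\ne J[\ell]$. The image of $I_p$ is closed, so it
contains $t_v$.
\end{proof}

\section{Inertia at $\ell$}\label{S:ell}

Let $\ell\ge5$, and let $\tau\in I_\ell$ map to a topological generator of the
tame inertia group.

\begin{prop}\label{P:ell}
\leavevmode
\begin{enumerate}
\item[(i)] A $d$-dimensional subquotient $U$ of the $G_\QQ$-module $J[\ell]$ has
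determinant $\chi^e$ with $0\le e\le d$.
\item[(ii)] No ratio of two eigenvalues of $\rho_{J,\ell}(\tau)$ has order $2$ or $3$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $n$ be a common multiple of $1,\dots,6$, and put $q=\ell^n$ and
$m=(q-1)/(\ell-1)$. Let $\theta\colon I_\ell\to\FF_q^\times$ be a fundamental
character of level $n$. Then $\theta(\tau)$ generates $\FF_q^\times$, and
$\theta^m=\chi|_{I_\ell}$ \cite[\S1]{Ser72}. Since $J$ is semistable at $\ell$,
Raynaud's theorem says that $I_\ell$ acts on each composition factor of
$J[\ell]\otimes\FFbar_\ell$ by a character $\theta^k$, where
$k=\sum_{i=0}^{n-1}k_i\ell^i$ with all $k_i\in\{0,1\}$; see
\cite[Corollaire~3.4.4]{Ray}, and \cite[\S2]{ALS} for the semistable form. We
need only the consequence
\[
0\le k\le m.
\]

For (i), we get $\det U|_{I_\ell}=\theta^k$ with $0\le k\le dm$. This character
takes values in $\FF_\ell^\times$, so $k=em$ with $0\le e\le d$. Then
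$\chi^{-e}\det U$ is unramified at $\ell$, and at all other primes by
Proposition~\ref{P:bad}. It is trivial by Minkowski's theorem.

For (ii), such a ratio is $\theta(\tau)^k$ with $|k|\le m<(q-1)/3$.
\end{proof}

\section{Irreducibility}\label{S:irreducible}

\begin{prop}\label{P:irreducible}
If $\ell$ is odd, then $G_\QQ$ acts irreducibly on $V=J[\ell]$.
\end{prop}

For $\ell=3$ this holds because $P_{17}$ is irreducible modulo $3$. Let
$\ell\ge5$, and suppose that $V$ is reducible. Choose a non-zero submodule $U$ of
least dimension $d$. Then $U^\perp$ is also a non-zero submodule, so $d\le3$. The
Weil pairing identifies $V/U^\perp$ with $\Hom(U,\mu_\ell)$.

\subsection{One- and two-dimensional cases}
Suppose that $d\le2$, and put
\[
M=\begin{cases}
U\oplus V/U^\perp&\text{if $U$ is a line,}\\
U&\text{if $U$ is a non-degenerate plane,}\\
U^\perp/U&\text{if $U$ is an isotropic plane.}
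\end{cases}
\]
In each case $M$ has dimension $2$ and determinant $\chi$. For
$p\notin S\cup\{\ell\}$, the characteristic polynomial $T^2-a_pT+p$ of $\Frob_p$
on $M$ divides $P_p$ modulo $\ell$. So $a_p\in\FF_\ell$ is a root of $Q_p$.

Write $a_2=-1-\zeta-\zeta^{-1}$ with $\zeta\in\FFbar_\ell^\times$; then
$\zeta^\ell=\zeta^{\pm1}$. Since $0=Q_2(a_2)=-(\zeta^3+1+\zeta^{-3})$, the element
$\zeta$ has order $9$. Therefore
\[
\ell\equiv\pm1\pmod9,\qquad\text{and in particular}\quad\ell\notin S\cup\{5,41\}.
\]

If $M$ is reducible, its composition factors are $1$ and $\chi$ by
Proposition~\ref{P:ell}(i). Then $a_p=p+1$, so $\ell$ divides the coprime
integers $Q_2(3)=51$ and $Q_5(6)=307$. Hence $M$ is irreducible, and in
particular it is a subquotient of $V$.

As $M$ is odd, it is absolutely irreducible. By Serre's conjecture \cite{Ser87},
proved by Khare and Wintenberger \cite{KW}, it arises from a newform whose weight
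is the Serre weight of $M$ and whose level is the prime-to-$\ell$ conductor of $M$.
\begin{itemize}
\item The weight is $2$ by \cite[\S2.8, Proposition~4]{Ser87}. Indeed,
$\det M=\chi$, and $M$ extends to a finite flat group scheme over $\ZZ_\ell$
because $J$ has good reduction at $\ell$.
\item The level divides $6391$. Indeed, for $p\in S$ the group $I_p$ acts on $M$
through an $\ell$-group, hence tamely and with a non-zero fixed vector.
\item The nebentypus is trivial. Indeed, its order is a power of $\ell$ because
$\det M=\chi$, and it divides $|(\ZZ/6391)^\times|=2^3\cdot3\cdot5\cdot41$.
\end{itemize}
For $p\in\{2,5\}$, it follows that $a_p$ is a root modulo $\ell$ of the
characteristic polynomial of the $p$th Hecke operator on $S_2(\Gamma_0(6391))$.
So $\ell$ divides the resultant $r_p$ of that polynomial and $Q_p$. However,
\begin{equation}\label{E:gcd}
\gcd(r_2,r_5)=3^{16},
\end{equation}
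which contradicts $\ell\ge5$. The calculation (\ref{E:gcd}), carried out in
\cite[\S6.3]{Zyw}, amounts to the following \texttt{Magma} commands.
{\small
\begin{verbatim}
    A<x>:=PolynomialRing(Rationals());  S:=CuspForms(Gamma0(6391),2);
    r:=func<p,Q|Integers()!Resultant(A!HeckePolynomial(S,p),Q)>;
    GCD(r(2,x^3+3*x^2-3), r(5,x^3+4*x^2-5*x-23));
\end{verbatim}
}

\subsection{Three-dimensional case}
Suppose that $d=3$. Then $\ell\ne5$, because $P_{17}$ has no cubic factor modulo
$5$. As $d$ is odd, $U\cap U^\perp\ne0$, and minimality gives $U=U^\perp$. So
$V/U\cong\Hom(U,\mu_\ell)$, and by Proposition~\ref{P:ell}(i) one of $U$ and
$V/U$ has determinant $\chi^e$ with $e\in\{0,1\}$. Let $F$ be the characteristic
polynomial of $\Frob_2$ on that module, and $F^*$ the one on the other. Their
roots correspond under $\alpha\mapsto2/\alpha$, so for some $a,b\in\FF_\ell$,
\[
F=T^3-aT^2+bT-2^e,\qquad F^*=T^3-2^{1-e}bT^2+2^{2-e}aT-2^{3-e}.
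\]
The coefficient of $T^5$ in $P_2=FF^*$ gives $a=-3-2^{1-e}b$. We now evaluate at
$T=\pm1$.

If $e=1$, then $F(-1)=0$, whereas $P_2(-1)=3\ne0$. If $e=0$, then
\[
3=P_2(-1)=3(1+b)(1+2b),\qquad 51=P_2(1)=-3(1+b)(19+10b).
\]
The first equation gives $b=0$ or $b=-3/2$. The second then reads $51=-57$ or
$51=6$, and both are false in $\FF_\ell$ for $\ell>5$. This proves
Proposition~\ref{P:irreducible}.\qed

\section{Primitivity}\label{S:primitive}

\begin{prop}\label{P:primitive}
If $\ell$ is odd, then $J[\ell]$ is not a direct sum of three planes
$W_1,W_2,W_3$ that $G_\QQ$ permutes transitively.
\end{prop}

\begin{proof}
Suppose that it is, and let $\varphi\colon G_\QQ\to\mathfrak S_3$ give the action
on the planes. If $\ell=3$, then $\Frob_{17}$ has trace $-2\ne0$, so it
stabilizes one of them. This contradicts the irreducibility of $P_{17}$ modulo $3$.

Let $\ell\ge5$. As $\ell\nmid|\mathfrak S_3|$, the map $\varphi$ kills the wild
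inertia at $\ell$, and by Proposition~\ref{P:bad} it kills $I_p$ for all
$p\ne\ell$. Since $\varphi\ne1$, Minkowski's theorem forces $\varphi(\tau)\ne1$.
After renumbering, $\tau$ acts as a cycle $W_1\to\cdots\to W_r\to W_1$ with
$r\in\{2,3\}$. Let $\omega\in\FFbar_\ell^\times$ have order $r$. On
$(W_1\oplus\cdots\oplus W_r)\otimes\FFbar_\ell$, the map that multiplies $W_i$ by
$\omega^i$ conjugates $\tau$ to $\omega\tau$. So $\omega$ is a ratio of two
eigenvalues of $\tau$, contrary to Proposition~\ref{P:ell}(ii).
\end{proof}

\section{Proof of Theorem~\ref{T:main}}

Let $\ell$ be a prime. One of $7$ and $11$ differs from $\ell$, so by
Proposition~\ref{P:bad} the group $\rho_{J,\ell^\infty}(G_\QQ)$ contains $t_v$ for
a unimodular $v$. If $\ell$ is odd, Propositions~\ref{P:planes},
\ref{P:irreducible} and \ref{P:primitive} then give
$\rho_{J,\ell}(G_\QQ)\supseteq\Sp_6(\FF_\ell)$, so $G_\QQ$ is transitive on
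$J[\ell]-\{0\}$. For $\ell=2$, transitivity is Lemma~\ref{L:two}.
Proposition~\ref{P:criterion} now shows that $\rho_J(G_\QQ)\supseteq\Sp_6(\Zhat)$.
The cyclotomic character $\mult\circ\rho_J$ maps onto $\Zhat^\times$, and
therefore $\rho_J(G_\QQ)=\GSp_6(\Zhat)$.\qed

\begin{thebibliography}{LSTX17}

\bibitem[ALS16]{ALS} S.~Anni, P.~Lemos and S.~Siksek, \emph{Residual
representations of semistable principally polarized abelian varieties}, Res.
Number Theory \textbf{2} (2016); arXiv:1508.00211.

\bibitem[ADW16]{ADW} S.~Arias-de-Reyna, L.~Dieulefait and G.~Wiese,
\emph{Classification of subgroups of symplectic groups over finite fields
containing a transvection}, Demonstr. Math. \textbf{49} (2016); arXiv:1405.1258.

\bibitem[Art57]{Art} E.~Artin, \emph{Geometric algebra}, Interscience, 1957.

\bibitem[BLR90]{BLR} S.~Bosch, W.~L\"utkebohmert and M.~Raynaud, \emph{N\'eron
models}, Springer, 1990.

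\bibitem[BK18]{BK} A.~Brumer and K.~Kramer, \emph{Large $2$-adic Galois image and
non-existence of certain abelian surfaces over $\QQ$}, Acta Arith. \textbf{183}
(2018); arXiv:1701.01890.

\bibitem[Die02]{Die} L.~Dieulefait, \emph{Explicit determination of the images of
the Galois representations attached to abelian surfaces with
$\operatorname{End}(A)=\ZZ$}, Experiment. Math. \textbf{11} (2002), 503--512.

\bibitem[Hal11]{Hall} C.~Hall, \emph{An open-image theorem for a general class of
abelian varieties}, Bull. Lond. Math. Soc. \textbf{43} (2011), 703--711.

\bibitem[Har83]{Har} J.~Harer, \emph{The second homology group of the mapping
class group of an orientable surface}, Invent. Math. \textbf{72} (1983), 221--239.

\bibitem[KW09]{KW} C.~Khare and J.-P.~Wintenberger, \emph{Serre's modularity
conjecture I, II}, Invent. Math. \textbf{178} (2009), 485--504 and 505--586.

\bibitem[LSTX17]{LSTX} A.~Landesman, A.~Swaminathan, J.~Tao and Y.~Xu,
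\emph{Lifting subgroups of symplectic groups over $\ZZ/\ell\ZZ$}, Res. Number
Theory \textbf{3} (2017); arXiv:1607.04698.

\bibitem[Ray74]{Ray} M.~Raynaud, \emph{Sch\'emas en groupes de type
$(p,\dots,p)$}, Bull. Soc. Math. France \textbf{102} (1974), 241--280.

\bibitem[Ser72]{Ser72} J.-P.~Serre, \emph{Propri\'et\'es galoisiennes des points
d'ordre fini des courbes elliptiques}, Invent. Math. \textbf{15} (1972), 259--331.

\bibitem[Ser87]{Ser87} J.-P.~Serre, \emph{Sur les repr\'esentations modulaires de
degr\'e $2$ de $\Gal(\overline\QQ/\QQ)$}, Duke Math. J. \textbf{54} (1987),
179--230.

\bibitem[ST68]{ST} J.-P.~Serre and J.~Tate, \emph{Good reduction of abelian
varieties}, Ann. of Math. \textbf{88} (1968), 492--517.

\bibitem[SGA7]{SGA7} A.~Grothendieck, \emph{Groupes de monodromie en
g\'eom\'etrie alg\'ebrique I}, Lecture Notes in Math. \textbf{288}, Springer, 1972.

\bibitem[Zyw15]{Zyw} D.~Zywina, \emph{An explicit Jacobian of dimension $3$ with
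maximal Galois action}, arXiv:1508.07655.

\end{thebibliography}
\end{document}
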